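\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dto}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\title{Smoothable products of non-smoothable clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A product of smoothable zero-dimensional schemes is smoothable.
We will prove that the converse fails, even for powers of a Gorenstein scheme.
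In every characteristic other than two, there is a non-smoothable Gorenstein
scheme $X$ of dimension zero such that $X^n$ is smoothable for all $n\ge 2$.
We will also see that smoothability does not descend along finite flat
morphisms of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a cluster, that is, a finite scheme over an algebraically closed
field $k$. It is called {\em smoothable} if it is a flat limit of reduced
clusters. Iarrobino \cite{Iarrobino} found that not every cluster is smoothable.
Buczy\'nski and Jelisiejew proved that a disjoint union $X\sqcup X'$ is
smoothable if and only if both $X$ and $X'$ are \cite[Th.~1.1]{BJ}, and that
$X\times X'$ is smoothable if both $X$ and $X'$ are \cite[Prop.~5.12]{BJ}.
This leaves the converse for products. If $X\times X'$ is smoothable, must $X$
be smoothable? Is this true at least when $X'=X$? As far as we know, neither
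question has been answered in the literature.

The second question also has a meaning in complexity theory. By a theorem of
Bl\"aser and Lysikov \cite[\S3.3]{BL}, $\Spec A$ is smoothable exactly when the
multiplication tensor of $A$ has minimal border rank, namely $\dim A$.
Border rank can be strictly submultiplicative under Kronecker powers
(see \cite{CGLV}). We are asking whether, for an algebra, it can fall all
the way to the minimum.

We will answer both questions on smoothability in the negative. Put
$B:=k[\varepsilon]/(\varepsilon^2)$ and $D:=\Spec B$.

\begin{theorem}\label{main-thm}
Suppose that the characteristic of $k$ is not $2$. There is a connected
Gorenstein cluster $Y$ such that, for integers $n\ge 1$ and $j\ge 0$,
\[
 Y^n\times D^j \text{ is smoothable} \iff j\ge 2 .
\]
In particular, $X:=Y\times D$ is not smoothable, while $X\times D$ and all the
powers $X^n$, $n\ge 2$, are smoothable.
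\end{theorem}

The cluster $Y$ is explicit, of length $4\cdot 42^{10}$, and the proof needs no
machine computation. The closest earlier result that we know is due to Flavi,
Jelisiejew and Micha{\l}ek \cite[\S1.1]{FJM}. They ask when a quotient of a
smoothable cluster by a group is smoothable, and give a smoothable cluster of
length $512$ with a non-smoothable quotient of length $170$. That quotient
morphism is not flat. Our $X$ is the quotient of $X\times D$ by
$\varepsilon\mapsto-\varepsilon$, and the quotient morphism is the projection
from a product.

The phenomenon is easier to see if one smooths a cluster together with a
collection of subschemes containing it. For example, the plane cluster
$a^2=b^2=0$ lies on the pair of lines $(b+pa)(b-pa)=0$ for every $p$, whereas
four general points lie on only three pairs of lines. So five such pairs are an
obstacle to moving the cluster apart. After multiplying by $D^2$, we may correct
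the equations of the lines by two new coordinates, and the obstacle disappears.
To obtain $Y$, we will encode the plane cluster and its five pairs in a single
Gorenstein cluster.

In \S\ref{sec-filtered} we reduce non-smoothability to a statement about
filtered deformations. The encoding is given in \S\ref{sec-pairs}, and the five
pairs are studied in \S\ref{sec-five}. We prove Theorem~\ref{main-thm} and draw
its consequences in \S\ref{sec-products}.

\subsection{Convention}

The field $k$ is algebraically closed of characteristic $\neq 2$, and unadorned
tensor products are taken over $k$. A {\em ring} is a commutative, associative
and unital $k$-algebra. An {\em algebra} is a ring of finite dimension.
A {\em graded algebra} is an algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=k$.

For algebras of the same dimension, we write $A\dto A'$ if the multiplication
of $A$ lies in the closure, in $\Hom(\Sym^2A,A)$, of the set of multiplications
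isomorphic to that of $A'$. This holds, for instance, if some $k[z]$-algebra,
free of finite rank, has fiber $A$ at $z=0$ and fiber $A'$ at every $z\ne0$.
The relation $\dto$ is transitive and is compatible with direct products and
tensor products. An algebra $A$, or the cluster $\Spec A$, is smoothable if and
only if $A\dto k^{\dim A}$ (see \cite{Poonen} and \cite[\S2.3]{BL}).

\section{Filtered deformations}\label{sec-filtered}

This section contains the general facts by which we will detect
non-smoothability.

\begin{definition}
Let $A$ be a graded algebra and $E$ a nonzero algebra. A {\em filtered
deformation of $A$ over $E$} is an $E$-algebra $R$ with an exhaustive filtration
by $E$-submodules
\[
 0=F_{-1}\subset F_0\subset F_1\subset\cdots,\qquad
 1\in F_0,\quad F_iF_j\subset F_{i+j},
\]
together with an isomorphism of graded $E$-algebras $\gr R\cong E\otimes A$.
\end{definition}

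For $E=k$ these are the deformations of negative weight of Pinkham
\cite{Pinkham}. The next proposition is a variant of the criteria by negative
tangent vectors of Iarrobino and Emsalem \cite{IE} and of Jelisiejew
\cite{Jelisiejew}. We need a version that speaks of actual deformations and not
of tangent vectors.

\begin{proposition}\label{prop-negative}
Let $A\neq k$ be a smoothable graded algebra. Then $A$ has a filtered
deformation over $k$ which is smoothable and is not isomorphic to $A$ as an
algebra.
\end{proposition}

\begin{proof}
Put $H:=\Hom(\Sym^2A,A)$ and $G:=\GL(A)$, and let $\mu\in H$ be the
multiplication of $A$. Let $O\subset H$ be the orbit of multiplications
isomorphic to that of $k^{\dim A}$, and let $Z$ be its closure. By assumption
$\mu\in Z$. The grading gives a one-parameter subgroup of $G$ which fixes $\mu$.
Its weight space $H_n$ consists of the maps taking $A_i\times A_j$ into
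$A_{i+j+n}$ for all $i,j$. Choose a graded complement $N\subset H$ to the
tangent space of the orbit $G\mu$ at $\mu$, and put $S:=\mu+N$. Then $\mu$ is an
isolated point of $G\mu\cap S$.

Near $(1,\mu)$, the fiber over $\mu$ of the action map $G\times S\to H$ has the
dimension of the stabilizer of $\mu$, which is $\dim(G\times S)-\dim H$.
The source and target are smooth, so the map is flat, and hence open, near this
point. It follows that every neighborhood of $\mu$ in $S$ meets $O$.

We claim that $Z\cap(\mu+N_{<0})\ne\{\mu\}$. Suppose the contrary. Grade the
coordinate ring $\mathcal O$ of $Z\cap S$ by giving degree $n$ to the linear
coordinates of $N_{-n}$. Let $I\subset\mathcal O$ be the ideal generated by the
coordinates of degree $\le0$. Its zero set is $\{\mu\}$, so $\mathcal O/I$ has
finite dimension, and $\mathcal O_{\ge n_0}\subset I$ for some $n_0>0$. Let $J$
be the ideal generated by $\mathcal O_{\ge n_0}$. Since the generators of $I$
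have degree $\le0$, we get $J=IJ$. By Nakayama's lemma, $J$ vanishes near $\mu$.
Each coordinate of positive degree has a power in $J$. Therefore, near $\mu$,
the set $Z\cap S$ lies in $\mu+N_{\ge0}$. But $A_{>0}$ is a nonzero nilpotent
ideal for every multiplication in $\mu+N_{\ge0}$, so none of them belongs to
$O$. This contradiction proves the claim.

Take $\mu'\neq\mu$ in $Z\cap(\mu+N_{<0})$. It is commutative and associative,
it respects the filtration $F_i=A_{\le i}$, and its associated graded
multiplication is $\mu$. The element $1\in A_0$ is idempotent for $\mu'$ and
acts bijectively, so it is a unit element. Thus $\mu'$ is a smoothable filtered
deformation. The orbit of $\mu'$ under the one-parameter subgroup lies in
$S\setminus\{\mu\}$ and has $\mu$ in its closure. As $\mu$ is isolated in
$G\mu\cap S$, we conclude that $\mu'\notin G\mu$.
\end{proof}

\begin{lemma}\label{lem-regrade}
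Let $A$ be a graded algebra. Grade $B\otimes A$ by giving degree $1$ to
$\varepsilon$ and degree $3i$ to $A_i$. Then every filtered deformation $R$ of
$B\otimes A$ over $k$ admits the structure of a filtered deformation of $A$ over
an algebra $E$ of dimension $2$.
\end{lemma}

\begin{proof}
We have $F_{3i+1}=F_{3i+2}$ for all $i$. Denote this space by $F'_i$. Then
$F'_iF'_j\subset F'_{i+j}$. In particular $E:=F'_0$ is a subalgebra of dimension
$2$, and each $F'_i$ is an $E$-module. The inclusions
\[
 A_i=F_{3i}/F_{3i-1}\subset F'_i/F'_{i-1}
\]
define a homomorphism of graded rings $A\to\gr'R$. Multiplication by
$\varepsilon$ maps $F_{3i}/F_{3i-1}$ onto $F_{3i+1}/F_{3i}$. Hence the induced
map $E\otimes A\to\gr'R$ is surjective, and it is bijective by dimension.
\end{proof}

\section{Algebras attached to pairs of zero divisors}\label{sec-pairs}

Given a relation $uv=0$ in a ring, we will construct a finite free extension
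whose filtered deformations are forced to keep a relation of the same shape.

\subsection{Two multiplications}

Let $V$ be the vector space with basis $e_a$, $a\in\mathbb Z/40\mathbb Z$.
Put $a^*:=-1-a$. Let $\eta$ be the nondegenerate symmetric bilinear form with
$\eta(e_a,e_b)=1$ if $b=a^*$ and $\eta(e_a,e_b)=0$ otherwise. Then $V$ is the
orthogonal sum of the twenty planes $ke_a+ke_{a^*}$, $0\le a<20$.

We define two commutative, associative and unital multiplications on $V$.
The first is
\[
 e_a*e_b:=e_{a+b}.
\]
The second, denoted $\circ$, makes $V$ the direct product of the twenty planes,
each isomorphic to $B$. For $0\le a<20$ we require $e_{a^*}\circ e_{a^*}=0$, and
we let the unit element of the $a$-th plane be
\[
 e_a+e_{a^*}\quad(a\ne3),\qquad e_a-e_{a^*}\quad(a=3).
\]
Both $\eta(x*y,z)$ and $\eta(x\circ y,z)$ are symmetric in $x,y,z$.

We call a quadruple $(x,y,z,w)$ of vectors {\em admissible} if each of $x,z$ is
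orthogonal to each of $y,w$. For a trilinear form $C$ on $V$, put
\begin{align*}
 \Delta_*C(x,y,z,w):={}&C(x,y,z*w)+C(x*y,z,w)\\
 &-C(y,z,x*w)-C(x,y*z,w),
\end{align*}
and define $\Delta_\circ C$ in the same way. For a linear form $\lambda$, put
\[
 C_\lambda(x,y,z):=\lambda(x)\eta(y,z)+\lambda(y)\eta(x,z)+\lambda(z)\eta(x,y).
\]
By the symmetry just noted, $\Delta_*C_\lambda$ and $\Delta_\circ C_\lambda$
vanish on admissible quadruples.

\begin{lemma}\label{lem-cubic}
Let $C$ be a symmetric trilinear form such that $\Delta_*C$ and $\Delta_\circ C$
vanish on all admissible quadruples. Then $C=C_\lambda$ for some $\lambda$.
\end{lemma}

\begin{proof}
We abbreviate $C(e_a,e_b,e_c)$ to $C(a,b,c)$. Call the triple $(a,b,c)$
{\em separated} if $e_a,e_b,e_c$ lie in three different planes.

{\em Step 1: $C$ vanishes on separated triples.}
Let $\ell$ be the linear form given by pairing with the unit element of
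$(V,\circ)$. Then $\ell(e_3)=-1$, and $\ell(e_a)=1$ for $a\ne3$. Suppose that
$e_a$ and $e_b$ lie in different planes. Let $W$ be the sum of the other planes
and $w$ the unit element of $(W,\circ)$. If $z\in W$ and $\ell(z)=0$, then
$(e_a,e_b,z,w)$ is admissible, and the value of $\Delta_\circ C$ on it is
$C(e_a,e_b,z)$. So $C(e_a,e_b,\cdot)$ is proportional to $\ell$ on $W$.
Changing one index at a time, we find a constant $\kappa$ such that
\[
 C(a,b,c)=\kappa\,\ell(e_a)\ell(e_b)\ell(e_c)
\]
for all separated triples. Now $\Delta_*C(e_1,e_2,e_4,e_5)=0$ reads
\[
 C(1,2,9)+C(3,4,5)=C(2,4,6)+C(1,6,5),
\]
that is, $0=2\kappa$.

{\em Step 2: the choice of $\lambda$.}
Put $\phi_{g,f}(c):=C(g,c,f-c)$. If $f\ne-1$, then $(g,c,f-c)$ is separated
unless $c\in\{g,g^*\}$, $f-c\in\{g,g^*\}$ or $2c=f$. So in this case
$\phi_{g,f}(c)=0$ for all but at most $6$ values of $c$.

Let $a+b\ne-1$ and $h\ne-1$. The quadruple $(e_a,e_b,e_c,e_{h-c})$ is admissible
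for all but at most $2$ values of $c$, and then
\begin{equation}\label{eq-phi}
 C(a,b,h)=\phi_{b,a+h}(c)+\phi_{a,b+h}(b+c)-\phi_{a+b,h}(c).
\end{equation}
Given $b$, first apply this with a fixed $a\notin\{0,b,b^*\}$ and $h=a^*$.
It shows that $\phi_{b,-1}(c)$ equals a constant, which we call $\lambda(e_b)$,
for all but at most $2+6+6=14$ values of $c$. Next apply \eqref{eq-phi} to
arbitrary $a,b,h$ with $a+b\ne-1$ and $h\neq-1$. At most $2+14+14+6<40$ values
of $c$ are exceptional, and any other value gives
\[
 C(a,b,h)=\lambda(e_b)\eta(e_a,e_h)+\lambda(e_a)\eta(e_b,e_h)=C_\lambda(a,b,h).
\]
We replace $C$ with $C-C_\lambda$ and show that $C=0$.

{\em Step 3: the remaining values.}
If $C(a,b,h)\ne0$, then by Step 2 and symmetry, each of the three indices either
equals $-1$ or has the property that the other two sum to $-1$. Since $2a=-1$
has no solution, the triple is $(-1,-1,-1)$ or a permutation of $(-1,0,0)$.
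The quadruple
\[
 (e_{-1}+e_1,\ e_0-e_{-2},\ e_3,\ e_{-3})
\]
is admissible, and the value of $\Delta_*C$ on it is $C(-1,0,0)$. Hence
$C(-1,0,0)=0$. The quadruple
\[
 (e_{-1}+e_1,\ e_{-1}+e_2,\ e_0-e_{-3},\ e_0-e_{-2})
\]
is admissible too. As $e_0\circ e_0=e_0-e_{-1}$, the value of $\Delta_\circ C$
on it is $-C(-1,-1,-1)$. Thus $C=0$.
\end{proof}

The failure of the two multiplications to associate with each other is measured
by
\[
 \Gamma(x,y,z):=(x*y)\circ z+(x\circ y)*z-x\circ(y*z)-x*(y\circ z).
\]

\begin{corollary}\label{cor-gamma}
There is an admissible quadruple with $\eta(\Gamma(x,y,z),w)\ne0$.
\end{corollary}

\begin{proof}
For $C(x,y,z):=\eta(x*y,z)$ we have $\Delta_*C=0$ and
$\Delta_\circ C=\eta(\Gamma(x,y,z),w)$. Since $C(e_1,e_2,e_{-4})=1$ and these
three vectors are pairwise orthogonal, $C$ is not of the form $C_\lambda$.
Now apply Lemma~\ref{lem-cubic}.
\end{proof}

\subsection{The construction}

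Let $R$ be a ring, and let $u,v\in R$ satisfy $uv=0$. On the free module
\[
 R\langle u,v\rangle:=R\oplus(R\otimes V)\oplus R\sigma
\]
of rank $42$, define a commutative $R$-bilinear multiplication with unit
$1\in R$ by
\begin{equation}\label{eq-block}
 xy=\eta(x,y)\sigma+u\,(x*y)+v\,(x\circ y),\qquad \sigma x=\sigma^2=0
\end{equation}
for $x,y\in V$. It is associative, because
$(xy)z-x(yz)=uv\,\Gamma(x,y,z)=0$.

\begin{lemma}\label{lem-fibers}
The algebra $k\langle0,0\rangle$ is local and Gorenstein. For
$c\in k\setminus\{0\}$, the algebra $k\langle c,0\rangle\cong k\langle1,0\rangle$
is smoothable, and $k\langle0,c\rangle$ is the direct product of $21$ copies
of $B$.
\end{lemma}

\begin{proof}
The socle of $k\langle0,0\rangle$ is $k\sigma$, since $\eta$ is nondegenerate.
For the other two algebras, we may rescale $V$ and $\sigma$ so that $c=1$.
Let $1_*$ be the unit element of $(V,*)$. The map $x\mapsto x+\eta(1_*,x)\sigma$
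identifies $(V,*)$ with an ideal of $k\langle1,0\rangle$, with quotient $B$.
This ideal has a unit element, so $k\langle1,0\rangle\cong B\times(V,*)$.
Each factor is generated by one element and hence is smoothable. In the same
way, $k\langle0,1\rangle\cong B\times(V,\circ)$.
\end{proof}

For a ring $R$ with a list of pairs $(u_i,v_i)$, $1\le i\le m$, such that
$u_iv_i=0$, we put
\[
 T(R):=\bigotimes_{i=1}^m
 \bigl(R\langle u_i,v_i\rangle\otimes_RR\langle v_i,u_i\rangle\bigr),
\]
where all tensor products are over $R$. It is a free $R$-module of rank
$42^{2m}$, and its formation commutes with base change.

\begin{definition}
A {\em system} $\fu$ consists of a finite-dimensional vector space $U$ and
$m\ge1$ pairs $(u_i,v_i)$ in $U$, each linearly independent, such that
\[
 \Lambda(\fu):=\Sym U/(u_1v_1,\dots,u_mv_m)
\]
has finite dimension. We put $A(\fu):=T(\Lambda(\fu))$.
\end{definition}

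We grade $A(\fu)$ by giving degree $1$ to $U$ and to the $2m$ copies of $V$, and
degree $2$ to the copies of $\sigma$. It is a local algebra generated in degree
$1$. For the direct sum of two systems, we have
$A(\fu\oplus\fu')=A(\fu)\otimes A(\fu')$.

\begin{definition}
A {\em shift} of $\fu$ over an algebra $E$ is a collection of elements
$\alpha_i,\beta_i\in E$ such that, for $c_1,\dots,c_m\in k$,
\[
 \sum_ic_iu_iv_i=0\ \Longrightarrow\ \sum_ic_i(u_i+\alpha_i)(v_i+\beta_i)=0
\]
in $E\otimes\Sym U$. To a shift we attach the algebra
\[
 \Lambda_{\alpha,\beta}:=(E\otimes\Sym U)/
 \bigl((u_i+\alpha_i)(v_i+\beta_i)\mid 1\le i\le m\bigr)
\]
with the pairs $(u_i+\alpha_i,v_i+\beta_i)$. A {\em translation} is a shift of
the form $\alpha_i=\tau(u_i)$, $\beta_i=\tau(v_i)$ for a linear map
$\tau:U\to E$. We say that $\fu$ is {\em rigid} if every shift over $k$ is a
translation.
\end{definition}

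Adding a translation to a shift amounts to applying the automorphism
$u\mapsto u+\tau(u)$ of $E\otimes\Sym U$. So it gives another shift, and it does
not change $T(\Lambda_{\alpha,\beta})$ up to isomorphism.

\subsection{Deformations and shifts}

\begin{theorem}\label{thm-shifts}
Every filtered deformation $R$ of $A(\fu)$ over an algebra $E$ is isomorphic, as
an $E$-algebra, to $T(\Lambda_{\alpha,\beta})$ for some shift $(\alpha,\beta)$
of $\fu$ over $E$.
\end{theorem}

\begin{proof}
Put $A:=A(\fu)$. Choose a linear lift $A_1\to F_1$, and a lift to $F_2$ of each
copy of $\sigma$. We denote the lifts by the same letters, so that
$F_1=E\oplus(E\otimes A_1)$.

Fix one of the $2m$ tensor factors, with data $u,v,V,\sigma$. Write
$A_1=L\oplus V$, where $L$ is the sum of $U$ and the other copies of $V$.
Let $M\subset F_2$ be the $E$-module spanned by $F_1$ and the products of two
elements of $L$. Since $A_2=L^2\oplus(L\otimes V)\oplus k\sigma$, we have
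\begin{equation}\label{eq-quotient}
 F_2/M=(E\otimes L\otimes V)\oplus E\sigma .
\end{equation}
In $R$ we have $\sigma x\in F_2$ for $x\in V$, and
\begin{gather*}
 uv=\varphi+\psi+c,\\
 xy=\eta(x,y)\sigma+u\,(x*y)+v\,(x\circ y)+\delta(x,y),\qquad
 \delta=\nu+\rho+\gamma .
\end{gather*}
Here $\varphi,\psi,c$ belong to $E\otimes V$, $E\otimes L$, $E$ respectively,
and $\nu,\rho,\gamma$ are symmetric bilinear maps on $V$ with values in these
three modules. We expand $(xy)z-x(yz)=0$. The terms containing $u\sigma$,
$v\sigma$, $u^2$ or $v^2$ cancel, and we are left with the identity
\begin{equation}\label{eq-assoc}
\begin{split}
 0={}&\eta(x,y)\,\sigma z-\eta(y,z)\,\sigma x+uv\,\Gamma
      +\delta(x,y)z-\delta(y,z)x\\
 &+u\bigl(\delta(x*y,z)-\delta(x,y*z)\bigr)
  +v\bigl(\delta(x\circ y,z)-\delta(x,y\circ z)\bigr)
\end{split}
\end{equation}
in $F_2$, where $\Gamma=\Gamma(x,y,z)$.

Put $C(x,y,z):=\eta(\nu(x,y),z)\in E$. For an admissible quadruple $(x,y,z,w)$,
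take the first component of \eqref{eq-assoc} in \eqref{eq-quotient}, and pair
its factor $V$ with $w$. We obtain
\begin{equation}\label{eq-paired}
 \bigl(\Delta_*C+\eta(\varphi*\Gamma,w)\bigr)u
 +\bigl(\Delta_\circ C+\eta(\varphi\circ\Gamma,w)\bigr)v
 +\eta(\Gamma,w)\psi=0
\end{equation}
in $E\otimes L$. These identities hold for every choice of lifts. We now
improve the lifts in three steps.

{\em Step 1: the product $uv$.}
By \eqref{eq-paired} and Corollary~\ref{cor-gamma}, we have $\psi\in Eu+Ev$.
Thus
\[
 uv\in E+Eu+Ev+E\otimes V .
\]
The same holds for the factor attached to $(v,u)$, which has a different copy of
$V$. Hence $uv\in E+Eu+Ev$. So for each $i$ there are $\alpha_i,\beta_i\in E$
with $(u_i+\alpha_i)(v_i+\beta_i)\in E$.

While treating either of the two factors attached to the $i$-th pair, we use a
lift of $U$ which takes $u_i$ and $v_i$ to $u_i+\alpha_i$ and $v_i+\beta_i$.
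It exists because $u_i$ and $v_i$ are linearly independent. With this choice,
$\varphi=\psi=0$.

{\em Step 2: the term $\nu$.}
Let $\chi(z)\in E$ be the coefficient of $\sigma$ in the class of $\sigma z$ in
\eqref{eq-quotient}. The second component of \eqref{eq-assoc} is
\[
 C(x,y,z)+\eta(x,y)\chi(z)=C(y,z,x)+\eta(y,z)\chi(x).
\]
Subtracting from $\sigma$ the element of $E\otimes V$ dual to $\chi$ replaces
$C$ with the left side. So we may assume that $C$ is symmetric. By
\eqref{eq-paired}, both $\Delta_*C$ and $\Delta_\circ C$ vanish on admissible
quadruples. Lemma~\ref{lem-cubic}, applied to the coordinates of $C$ in a basis
of $E$, gives a linear map $\lambda:V\to E$ such that
\[
 \nu(x,y)=\lambda(x)y+\lambda(y)x+\eta(x,y)\lambda^\sharp ,
\]
where $\lambda^\sharp\in E\otimes V$ is dual to $\lambda$. Replace the lift of
each $x\in V$ with $x-\lambda(x)$, and $\sigma$ with $\sigma+\lambda^\sharp$.
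This may change $\rho$ and $\gamma$, and it makes $\nu=0$.

{\em Step 3: the remaining terms.}
Note that a bilinear form which vanishes on all orthogonal pairs is a multiple
of $\eta$. Indeed, the corresponding endomorphism of $V$ preserves every line.

If $x$ and $z$ are orthogonal to $y$, the first component of \eqref{eq-assoc} is
now $\rho(x,y)\otimes z=\rho(y,z)\otimes x$. Choosing $z\notin kx$, we see that
$\rho$ vanishes on orthogonal pairs. So we can make $\rho=0$ by adding an
element of $E\otimes L$ to $\sigma$. For the same $x,y,z$, all terms of
\eqref{eq-assoc} then lie in $F_1$, and their component in $E\otimes V$ is
\[
 c\,\Gamma(x,y,z)+\gamma(x,y)z-\gamma(y,z)x=0 .
\]
Corollary~\ref{cor-gamma} gives $c=0$. Hence $\gamma$ vanishes on orthogonal
pairs, and we can make $\gamma=0$ by adding an element of $E$ to $\sigma$.

Now \eqref{eq-assoc} says that $\eta(x,y)\,\sigma z=\eta(y,z)\,\sigma x$ for all
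$x,y,z$. Given $z$, choose $x,y$ with $\eta(y,z)=0$ and $\eta(x,y)=1$. We get
$\sigma z=0$. Since $\sigma$ lies in the ideal generated by $V$, we also get
$\sigma^2=0$.

We have shown that $(u_i+\alpha_i)(v_i+\beta_i)=0$ in $R$, and that the
relations \eqref{eq-block} for the shifted pairs hold in each factor. If
$\sum c_iu_iv_i=0$ in $\Sym U$, then $\sum c_i(u_i+\alpha_i)(v_i+\beta_i)$ is a
polynomial of degree $\le1$ which vanishes in $R$. It is zero, because
$E\oplus(E\otimes U)$ embeds in $R$. Thus $(\alpha,\beta)$ is a shift, and we
have a homomorphism $T(\Lambda_{\alpha,\beta})\to R$. It is surjective since
$F_1$ generates $R$. Finally, monomials which form a basis of $\Lambda(\fu)$
span $\Lambda_{\alpha,\beta}$ over $E$. So
\[
 \dim T(\Lambda_{\alpha,\beta})\le\dim E\cdot\dim A=\dim R,
\]
and the homomorphism is bijective.
\end{proof}

\begin{corollary}\label{cor-rigid}
If $\fu$ is rigid, then $A(\fu)$ is not smoothable.
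\end{corollary}

\begin{proof}
By Theorem~\ref{thm-shifts}, every filtered deformation of $A(\fu)$ over $k$ is
isomorphic to $A(\fu)$. Apply Proposition~\ref{prop-negative}.
\end{proof}

\section{Five pairs of lines}\label{sec-five}

Fix $\theta\in k\setminus\{0\}$ such that
\[
 \Pi(P):=P^5+\theta P^2-1
\]
has five distinct roots. This excludes only finitely many $\theta$, because a
multiple root satisfies $3P^5+2=0$ and determines $\theta$. In characteristic
zero one can take $\theta=1$. Write the roots as $p_1^2,\dots,p_5^2$. The ten
numbers $\pm p_i$ are distinct and nonzero, and $\prod p_i^2=1$.

Let $\fp$ be the system on the space with basis $a,b$ given by
\[
 u_i=b+p_ia,\qquad v_i=b-p_ia\qquad(1\le i\le5).
\]
Then $\Lambda(\fp)=k[a,b]/(a^2,b^2)$.

\subsection{Shifts}

Put $K:=k[P]/(\Pi)$, the algebra of functions on the five roots. Any five
consecutive powers of $P$ form a basis of $K$. A collection
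$\alpha_i,\beta_i\in E$, $1\le i\le5$, can be written uniquely as
\[
 \alpha_i=f(p_i^2)+g(p_i^2)/p_i,\qquad \beta_i=f(p_i^2)-g(p_i^2)/p_i
\]
with $f,g\in E\otimes K$. We denote it by $[f,g]$.

\begin{lemma}\label{lem-first}
Up to a translation, every shift of $\fp$ over $E$ has the form $[tP,s]$, where
$s,t\in E$ and $s^2=t^2=0$. In particular, $\fp^{\oplus n}$ is rigid for every
$n\ge1$.
\end{lemma}

\begin{proof}
The five products $(u_i+\alpha_i)(v_i+\beta_i)$ are the values at the roots of
\[
 (b+f)^2-P(a+g/P)^2=b^2-Pa^2+2fb-2ga+(f^2-g^2/P).
\]
The linear relations among the $u_iv_i$ are the linear forms on $K$ which kill
$1$ and $P$. So $[f,g]$ is a shift if and only if $f$, $g$ and $f^2-g^2/P$ lie
in $E+EP$. A translation adds an element of $E$ to $f$ and an element of $EP$ to
$g$. Thus we may assume $f=tP$ and $g=s$. The condition
$t^2P^2-s^2P^{-1}\in E+EP$ then means $s^2=t^2=0$. For the last assertion, note
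that a shift of $\fp^{\oplus n}$ restricts to a shift of each summand.
\end{proof}

Over $E=k[y]/(y^2)$ these shifts give new systems with one more variable.
For $(s,t)\in k^2\setminus\{0\}$, let $\fp(s,t)$ be given on the space with
basis $a,b,y$ by
\begin{equation}\label{eq-pst}
 u_i=b+p_ia+(tp_i^2+s/p_i)y,\qquad v_i=b-p_ia+(tp_i^2-s/p_i)y .
\end{equation}
The products $u_iv_i$ are the values of
\[
 (b^2-2say)+P(2tby-a^2)+ry^2,\qquad r:=t^2P^2-s^2P^{-1}.
\]
Since $1,P,r$ are linearly independent, the $u_iv_i$ span the same space as
\begin{equation}\label{eq-span}
 b^2-2say,\qquad a^2-2tby,\qquad y^2 .
\end{equation}
In particular, $\fp(s,t)$ is a system.

\begin{lemma}\label{lem-second}
The system $\fp(s,t)$ is rigid.
\end{lemma}

\begin{proof}
Put $Q:=k+kP+kr\subset K$. Shifting by $[f,g]$ adds to the products the terms
\[
 2fb-2ga+2(tPf-sg/P)y+(f^2-g^2/P).
\]
So $[f,g]$ is a shift over $k$ if and only if
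\[
 f,\quad g,\quad tPf-sg/P,\quad f^2-g^2/P
\]
all lie in $Q$. After translating $a$ and $b$, we may write
\[
 f=f_1P+f_2r,\qquad g=g_0+g_2r .
\]

We compute modulo $k+kP$, in the basis $P^{-2},P^{-1},P^2$. An element
$h_{-2}P^{-2}+h_{-1}P^{-1}+h_2P^2$ lies in $Q$ if and only if
\[
 h_{-2}=0,\qquad t^2h_{-1}+s^2h_2=0 .
\]
From $\Pi=0$ we have $P^3\equiv P^{-2}$, $P^4\equiv P^{-1}$ and
$P^{-3}=\theta P^{-1}+P^2$. Hence
\begin{align*}
 Pr&\equiv t^2P^{-2}, & r^2&\equiv s^4P^{-2}+t^4P^{-1},\\
 r/P&\equiv-s^2P^{-2}, & r^2/P&\equiv t^4P^{-2}+\theta s^4P^{-1}+s^4P^2 .
\end{align*}
It follows that
\begin{align*}
 tPf-sg/P\equiv{}&(t^3f_2+s^3g_2)P^{-2}-sg_0P^{-1}+tf_1P^2,\\
 f^2-g^2/P\equiv{}&(2t^2f_1f_2+s^4f_2^2+2s^2g_0g_2-t^4g_2^2)P^{-2}\\
 &+(t^4f_2^2-g_0^2-\theta s^4g_2^2)P^{-1}+(f_1^2-s^4g_2^2)P^2 .
\end{align*}
The first of these lies in $Q$ if and only if
\begin{equation}\label{eq-linear}
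 t^3f_2+s^3g_2=0,\qquad st(sf_1-tg_0)=0 .
\end{equation}
Then $t^6f_2^2=s^6g_2^2$, and the second lies in $Q$ if and only if
\begin{gather}
 2t^2f_1f_2+s^4f_2^2+2s^2g_0g_2-t^4g_2^2=0,\label{eq-quad1}\\
 s^2f_1^2-t^2g_0^2=\theta s^4t^2g_2^2 .\label{eq-quad2}
\end{gather}

If $st\ne0$, then $sf_1=tg_0$ by \eqref{eq-linear}. So $g_2=0$ by
\eqref{eq-quad2}, and $f_2=0$ by \eqref{eq-linear}. If $t=0$, then
\eqref{eq-linear}, \eqref{eq-quad1} and \eqref{eq-quad2} give in turn $g_2=0$,
$f_2=0$ and $f_1=0$. If $s=0$, they give $f_2=0$, $g_2=0$ and $g_0=0$.
In each case $[f,g]$ is a multiple of $[tP,s]$, which is a translation of $y$.
\end{proof}

More generally, let $\mathbf s,\mathbf t\in k^n$, not both zero. Let
$\fp(\mathbf s,\mathbf t)$ be the system on the space with basis
$a_1,b_1,\dots,a_n,b_n,y$ which consists, for each $l$, of the five pairs
\eqref{eq-pst} formed from $a_l,b_l,y$ and $(s_l,t_l)$.

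\begin{corollary}\label{cor-second}
The system $\fp(\mathbf s,\mathbf t)$ is rigid.
\end{corollary}

\begin{proof}
Take a shift over $k$. By Lemmas~\ref{lem-first} and~\ref{lem-second}, its
restriction to the $l$-th group of five pairs is a translation by a linear form
$\tau_l$. This form is defined on $a_l,b_l$, and also on $y$ if
$(s_l,t_l)\ne0$. In the latter case, by \eqref{eq-span}, $y^2$ is a linear
combination of the five products in the group. The same combination of the
shifted products is $(y+\tau_l(y))^2$. By the definition of a shift, this
polynomial does not depend on $l$. So the values $\tau_l(y)$ agree, and the
$\tau_l$ define a single translation.
\end{proof}

\subsection{A smoothing with two more variables}

\begin{proposition}\label{prop-smoothing}
There is a $k[z]$-algebra $\mathcal R$, free of rank $16$, with five pairs
$(\tilde u_i,\tilde v_i)$ satisfying $\tilde u_i\tilde v_i=0$, such that
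\begin{enumerate}
\item the fiber at $z=0$ is $\Lambda(\fp)\otimes B^{\otimes2}$, with the pairs
$(u_i,v_i)$;
\item every other fiber is $k^{16}$, and at each of its points, for each $i$,
exactly one of $\tilde u_i$ and $\tilde v_i$ vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the quotient of $k[z,a,b,c,d]$ by the relations
\begin{align*}
 c^2&=2zb, & b^2&=2zac-2z^4d-\theta z^6,\\
 d^2&=2za, & a^2&=2zbd-2z^4c .
\end{align*}
They are homogeneous if $z$ has degree $1$, $c$ and $d$ have degree $2$, and
$a$ and $b$ have degree $3$. Consider the polynomial
\[
 H(p):=z^3+zc\,p+b\,p^2+a\,p^3+zd\,p^4+z^3p^5 .
\]
With $P=p^2$ we have
\begin{align*}
 H(p)H(-p)={}&z^6+z^2(2zb-c^2)P+(b^2+2z^4d-2zac)P^2\\
 &+(2zbd-a^2-2z^4c)P^3+z^2(d^2-2za)P^4-z^6P^5 .
\end{align*}
So the four relations imply
\begin{equation}\label{eq-norm}
 H(p)H(-p)=-z^6\,\Pi(p^2),
\end{equation}
and they are equivalent to it where $z\ne0$. Put
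\[
 \tilde u_i:=H(p_i)/p_i^2,\qquad \tilde v_i:=H(-p_i)/p_i^2 .
\]
Then $\tilde u_i\tilde v_i=0$. The fiber at $z=0$ is
$k[a,b,c,d]/(a^2,b^2,c^2,d^2)$, where $\tilde u_i$ and $\tilde v_i$ become
$b+p_ia$ and $b-p_ia$. This proves (1). It also shows that the graded
$k[z]$-module $\mathcal R$ is generated by $16$ elements.

By \eqref{eq-norm}, the points of the fiber at a value $z\ne0$ correspond to the
polynomials
\[
 H(p)=z^3\prod_{i=1}^5(p+q_i),\qquad q_i=\pm p_i,\quad \prod_i q_i=1 .
\]
Since $\prod p_i^2=1$, there are $16$ of them. Hence $\mathcal R$ is free of
rank $16$, and these fibers are reduced. Each such $H$ vanishes at exactly one
of $p_i$ and $-p_i$, which proves (2).
\end{proof}

\section{Products with double points}\label{sec-products}

Put $A:=A(\fp)$ and $Y:=\Spec A$. The local algebra $A$ is free of rank
$42^{10}$ over the Gorenstein algebra $k[a,b]/(a^2,b^2)$, and the closed fiber
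$k\langle0,0\rangle^{\otimes10}$ is Gorenstein. So $Y$ is a connected Gorenstein
cluster of length $4\cdot42^{10}$. Theorem~\ref{main-thm} is the combination of
the next two propositions.

\begin{proposition}
For $n\ge1$, neither $A^{\otimes n}$ nor $B\otimes A^{\otimes n}$ is smoothable.
\end{proposition}

\begin{proof}
We have $A^{\otimes n}=A(\fp^{\oplus n})$, which is not smoothable by
Lemma~\ref{lem-first} and Corollary~\ref{cor-rigid}.

Suppose that $B\otimes A^{\otimes n}$ is smoothable, and grade it as in
Lemma~\ref{lem-regrade}. By Proposition~\ref{prop-negative}, it has a smoothable
filtered deformation $R\not\cong B\otimes A^{\otimes n}$. By
Lemma~\ref{lem-regrade} and Theorem~\ref{thm-shifts}, we have
$R\cong T(\Lambda_{\alpha,\beta})$ for a shift of $\fp^{\oplus n}$ over an
algebra $E$ of dimension $2$. By Lemma~\ref{lem-first}, we may assume that on
the $l$-th summand the shift is $[t'_lP,s'_l]$, where $s'_l,t'_l\in E$ have
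square zero.

If all the $s'_l$ and $t'_l$ are zero, then $R\cong E\otimes A^{\otimes n}$.
The choice of $R$ excludes $E\cong B$, so $E\cong k\times k$ and
$R\cong A^{\otimes n}\times A^{\otimes n}$. But the connected components of a
smoothable cluster are smoothable \cite[Th.~1.1]{BJ}. This contradicts the first
assertion.

Otherwise $E=k[y]/(y^2)$, and $s'_l=s_ly$, $t'_l=t_ly$ for vectors
$\mathbf s,\mathbf t\in k^n$ which are not both zero. The shifted pairs are
those of $\fp(\mathbf s,\mathbf t)$. By \eqref{eq-span}, the relation $y^2=0$
already holds in $\Lambda(\fp(\mathbf s,\mathbf t))$. So this algebra is
$\Lambda_{\alpha,\beta}$, and $R\cong A(\fp(\mathbf s,\mathbf t))$. By
Corollaries~\ref{cor-second} and~\ref{cor-rigid}, $R$ is not smoothable, which
is again a contradiction.
\end{proof}

\begin{proposition}
For $n\ge0$ and $j\ge2$, the algebra $A^{\otimes n}\otimes B^{\otimes j}$ is
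smoothable.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be as in Proposition~\ref{prop-smoothing}. Then $T(\mathcal R)$
is free of finite rank over $k[z]$, and its fiber at $z=0$ is
$A\otimes B^{\otimes2}$. Every other fiber is the direct product of $16$ copies
of
\[
 k\langle1,0\rangle^{\otimes5}\otimes k\langle0,1\rangle^{\otimes5}.
\]
By Lemma~\ref{lem-fibers}, the first tensor factor is smoothable, and the second
is a direct product of copies of $B^{\otimes5}$. Hence
\[
 A\otimes B^{\otimes2}\dto B^{\otimes5}\times\cdots\times B^{\otimes5}.
\]
Thus the removal of one factor $A$ uses two factors $B$ and returns five.
For $n\ge1$ and $j\ge2$, we tensor with
$A^{\otimes(n-1)}\otimes B^{\otimes(j-2)}$ and obtain
\[
 A^{\otimes n}\otimes B^{\otimes j}\dto A'\times\cdots\times A',\qquad
 A':=A^{\otimes(n-1)}\otimes B^{\otimes(j+3)} .
\]
The assertion follows by induction on $n$, since $B^{\otimes j}$ is smoothable.
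\end{proof}

This completes the proof of Theorem~\ref{main-thm}. Recall that $X=Y\times D$.

\begin{corollary}
There is a smoothable Gorenstein cluster $Z$ with the following properties.
\begin{enumerate}
\item It has a finite flat morphism of degree $2$ onto a non-smoothable cluster,
which is the quotient of $Z$ by an involution.
\item It has a flat morphism to $D$ with non-smoothable closed fiber.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $Z=X\times D$ with its two projections and the involution
$\varepsilon\mapsto-\varepsilon$ of the last factor.
\end{proof}

For an algebra $R$, let $\underline{\mathbf R}(R)$ be the border rank of its
multiplication tensor. The multiplication tensor of $R^{\otimes n}$ is the
$n$-th Kronecker power of that of $R$.

\begin{corollary}
Put $R:=A\otimes B$. Then
\[
 \underline{\mathbf R}(R)>\dim R,\qquad
 \underline{\mathbf R}(R^{\otimes n})=(\dim R)^n\quad(n\ge2).
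\]
Moreover, for every $n\ge1$,
\[
 (\dim A)^n<\underline{\mathbf R}(A^{\otimes n})\le4(\dim A)^n .
\]
Thus $\lim_n\underline{\mathbf R}(A^{\otimes n})^{1/n}=\dim A$, although no
tensor power of $A$ has minimal border rank.
\end{corollary}

\begin{proof}
The border rank of an algebra is at least its dimension, with equality if and
only if the algebra is smoothable \cite[\S3.3]{BL}. Together with
Theorem~\ref{main-thm}, this gives everything but the upper bound for
$A^{\otimes n}$. That bound holds because $A^{\otimes n}$ is a subalgebra of the
smoothable algebra $A^{\otimes n}\otimes B^{\otimes2}$, and border rank does not
increase under restriction.
\end{proof}

Two questions remain.

\begin{problem}
Given $N\ge3$, is there a cluster $X$ for which $X^N$ is the first smoothable
power?
\end{problem}

\begin{problem}
What is the least length of a non-smoothable cluster with smoothable square?
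Does such a cluster exist in $\mathbb A^3$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BL}
M.\ Bl\"aser and V.\ Lysikov.
\newblock On degeneration of tensors and algebras.
\newblock In {\em 41st International Symposium on Mathematical Foundations of
Computer Science}, 2016. arXiv:1606.04253.

\bibitem{BJ}
J.\ Buczy\'nski and J.\ Jelisiejew.
\newblock Finite schemes and secant varieties over arbitrary characteristic.
\newblock {\em Differential Geom.\ Appl.}, 55:13--67, 2017. arXiv:1703.02770.

\bibitem{CGLV}
A.\ Conner, F.\ Gesmundo, J.M.\ Landsberg and E.\ Ventura.
\newblock Rank and border rank of Kronecker powers of tensors and Strassen's
laser method.
\newblock arXiv:1909.04785.

\bibitem{FJM}
C.\ Flavi, J.\ Jelisiejew and M.\ Micha{\l}ek.
\newblock Symmetric powers: structure, smoothability, and applications.
\newblock arXiv:2408.02754.

\bibitem{Iarrobino}
A.\ Iarrobino.
\newblock Reducibility of the families of 0-dimensional schemes on a variety.
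\newblock {\em Invent.\ Math.}, 15:72--77, 1972.

\bibitem{IE}
A.\ Iarrobino and J.\ Emsalem.
\newblock Some zero-dimensional generic singularities; finite algebras having
small tangent space.
\newblock {\em Compositio Math.}, 36:145--188, 1978.

\bibitem{Jelisiejew}
J.\ Jelisiejew.
\newblock Elementary components of Hilbert schemes of points.
\newblock {\em J.\ Lond.\ Math.\ Soc.\ (2)}, 100:249--272, 2019.

\bibitem{Pinkham}
H.\ Pinkham.
\newblock Deformations of algebraic varieties with $\mathbb G_m$ action.
\newblock {\em Ast\'erisque}, 20, 1974.

\bibitem{Poonen}
B.\ Poonen.
\newblock The moduli space of commutative algebras of finite rank.
\newblock {\em J.\ Eur.\ Math.\ Soc.}, 10:817--836, 2008.

\end{thebibliography}
\end{document}
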